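# When is a subseed a quotient? A classification for specialisations of cluster algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Assem, Dupont and Schiffler asked whether setting a cluster variable equal to 1 always maps a cluster algebra onto the cluster algebra of the remaining subseed. Huang, Li and Yang stated this for acyclic cluster algebras and left the general case open. We show that the answer is no, and we determine all skew-symmetrizable mutation classes for which it is yes for all seeds and all frozen variables. They are the classes whose components are of finite type, of rank 2, or non-acyclic of rank 3. We also prove that a quiver is always a valid target of specialisation exactly when it is of finite type.

## 1. Introduction

As in [ADS, HLY], the cluster algebra $\mathcal A(\Sigma)$ of a seed $\Sigma$ is the ring generated by all mutable and frozen cluster variables. **Frozen variables are not inverted.** The *exchange matrix* is the mutable part of the extended matrix, and its size is the *rank*. It is skew-symmetrizable unless stated otherwise. It is *mutation-acyclic* if it is mutation equivalent to an acyclic matrix, and *mutation-cyclic* otherwise.

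Let $I$ be a set of indices. Write $\Sigma\setminus I$ for the seed obtained by deleting $I$, and $\Sigma^I$ for the seed obtained by freezing $I$. The *specialisation* $\sigma_I$ sets $x_i=1$ for all $i\in I$. We call it a **quotient map** if
$$\sigma_I(\mathcal A(\Sigma))\subseteq \mathcal A(\Sigma\setminus I).$$
Equivalently, $\sigma_I$ is a surjective rooted cluster morphism (Lemma 1). We say that $I$ is **localising** if
$$\mathcal A(\Sigma)\subseteq\mathcal A(\Sigma^I)[x_i^{-1}:i\in I].$$
This is Muller's notion of cluster localisation [M], over the ground rings considered in [BMS].

### Previous results

Assem, Dupont and Schiffler asked whether every one-variable specialisation $\sigma_i$ is a quotient map [ADS, Problem 6.10]. They gave positive answers for frozen $x_i$, for acyclic seeds, and for certain seeds from surfaces [ADS, §6].

The specialisation theorem of Huang, Li and Yang [HLY, Theorem 6.7] states that every $\sigma_I$ is a quotient map when $\Sigma$ is mutation-acyclic. The Question following that theorem asks about the non-acyclic case. I know of no later answer to either question.

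The argument of [HLY] places $\sigma_I(\mathcal A(\Sigma))$ in the upper cluster algebra of $\Sigma\setminus I$ and then applies Muller's theorem $\mathcal A=\mathcal U$ [M]. This works for locally acyclic targets once frozen variables are inverted. Without inversion, $\mathcal A=\mathcal U$ can fail for such targets, as Bucher, Machacek and Shapiro observed [BMS].

### A counterexample

Take the Markov quiver $1\Rightarrow2\Rightarrow3\Rightarrow1$ and add a vertex $0$ with single arrows $2\to0\to1$. Mutating at $0,1,2$ produces
$$u=\frac{x_1+x_2}{x_0},\qquad y=\frac{x_2u+x_3^2}{x_1},\qquad z=\frac{u+y}{x_2},$$
and so
$$\sigma_0(z)=\frac{(x_1+x_2)^2+x_3^2}{x_1x_2}.$$
Every cluster variable of the Markov quiver is homogeneous of degree 1, whereas $\sigma_0(z)$ is nonconstant of degree 0. Hence $\sigma_0$ is not a quotient map. This answers both questions negatively, with no frozen variables.

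We never mutated at $3$, so the example still works with $x_3$ frozen. The seed is then mutation-acyclic of type $\widetilde A_2$. Thus [HLY, Theorem 6.7] is false with that paper's definition of $\mathcal A(\Sigma)$.

### New results

The main theorem replaces the acyclicity hypothesis by a necessary and sufficient condition.

**Theorem A.** *Let $B$ be a skew-symmetrizable matrix. Let $\Sigma$ range over all seeds, with arbitrary frozen variables, whose exchange matrix is mutation equivalent to $B$. The following are equivalent.*

1. *For every $\Sigma$, every one-variable specialisation is a quotient map.*
2. *For every $\Sigma$ and every $I$, the specialisation $\sigma_I$ is a quotient map.*
3. *For every $\Sigma$, every $I$ is localising.*
4. *Every connected component of $B$ is of finite type, or has rank 2, or is mutation-cyclic of rank 3.*

For a connected mutation-acyclic class, the conclusion of [HLY, Theorem 6.7] therefore holds exactly in finite type and in rank 2. For a connected class of rank 3 and infinite type, it holds exactly when the class is *not* acyclic.

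Next we fix the target and let the ambient seed be arbitrary. Call $B$ a **universal target** if $\sigma_I$ is a quotient map whenever $\Sigma\setminus I$ has exchange matrix $B$.

**Theorem B.** *Every matrix of finite type is a universal target. Conversely, each component of a universal target is of finite type or has rank 2 with $|b_{12}b_{21}|$ prime. In particular, a skew-symmetric matrix is a universal target if and only if it is of finite type.*

I do not decide whether the rank 2 matrices with $|b_{12}b_{21}|$ a prime $\ge5$ are universal targets. This does not affect Theorem A.

The last result has no frozen variables in the target, so it is independent of the convention about inverting them.

**Theorem C.** *Let $Q$ be a quiver with three vertices, none frozen. Every specialisation with $\Sigma\setminus I=Q$ is a quotient map if and only if $Q$ is mutation-acyclic. If $Q$ is mutation-cyclic, a counterexample is obtained by adding one mutable vertex.*

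## 2. Conventions and quoted results

Rows of an extended matrix are indexed by mutable indices and columns by all indices. Put $[a]_+=\max(a,0)$. The exchange relation is
$$x_kx_k'=\prod_jx_j^{[b_{kj}]_+}+\prod_jx_j^{[-b_{kj}]_+}.$$
The mutation $\mu_k$ negates row and column $k$. To every other entry $b_{ij}$ it adds $[b_{ik}]_+[b_{kj}]_+-[-b_{ik}]_+[-b_{kj}]_+$.

We write $i\to j$ if $b_{ij}>0$, and call $|b_{ij}b_{ji}|$ the *weight* of this edge. Clusters and cluster monomials involve only mutable variables. The group of Laurent monomials in the frozen variables is $\mathbb P$.

We use the following results.

**(R1)** Every cluster variable is a Laurent polynomial in every cluster, with coefficients that are integer polynomials in the frozen variables [FZ2, Proposition 11.2].

**(R2)** A matrix is of finite type if and only if all weights in its mutation class are at most 3. This holds if and only if the class contains an orientation of a union of Dynkin diagrams [FZ2, Theorem 1.8]. In particular, finite type passes to principal submatrices.

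**(R3)** For a mutation-acyclic seed, $\bigcap_{\mathbf x}\mathbb{ZP}[\mathbf x^{\pm1}]$, taken over all clusters, is generated over $\mathbb{ZP}$ by the cluster variables [M].

**(R4)** In finite type, the cluster monomials span $\mathcal A(\Sigma)\otimes\mathbb C$ over the polynomial ring in the frozen variables [INT, Theorem 4.3.1].

**(R5)** If a cluster monomial is not a monomial in the cluster $\mathbf x$, then every term of its Laurent expansion in $\mathbf x$ has a negative exponent at some variable of $\mathbf x$ [CL, §6].

**(R6)** Every cluster monomial has the form
$$x^{g}F(\hat y_1,\dots,\hat y_n)/D,\qquad \hat y_k=\prod_jx_j^{b_{kj}}.$$
Here the $g$-vector $g$ and the $F$-polynomial $F$ do not depend on the frozen columns, and $F(0)=1$. The exponent of a frozen variable in $D\in\mathbb P$ is its least exponent among the monomials of $F$ evaluated at $\hat y$ [FZ4, Corollary 6.3; GHKK].

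**(R7)** Let $J$ be a set of mutable indices, and let $(g,F)$ belong to a cluster variable. Then $g|_J$ and $F|_{y_j=0\ (j\notin J)}$ are the $g$-vector and $F$-polynomial of a cluster monomial for the principal submatrix on $J$. This is Qin's freezing theorem [Q, Theorem 1.1], applied with principal coefficients.

The following elementary facts are essentially in [ADS, §6] and [HLY, §6.1].

**Lemma 1.** *The map $\sigma_I$ commutes with mutation sequences avoiding $I$. Moreover:*

*(a) A quotient map is a surjective rooted cluster morphism.*

*(b) If $I$ is localising, then $\sigma_I$ is a quotient map.*

*(c) Being a quotient map is unaffected by mutating $\Sigma$ outside $I$.*

*(d) Every element of $\sigma_I(\mathcal A(\Sigma))$ is Laurent in every cluster of $\Sigma\setminus I$.*

*Proof.* For $k\notin I$, deleting $I$ commutes with matrix mutation at $k$, and the exchange relation specialises to the exchange relation of the subseed. Induction gives the first assertion.

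It follows that $\sigma_I$ maps $\mathcal A(\Sigma^I)$ onto $\mathcal A(\Sigma\setminus I)$. It also follows that the biadmissible sequences of [ADS] are exactly the sequences avoiding $I$. This gives (a) and (b). Parts (c) and (d) follow by applying $\sigma_I$ to Laurent expansions in the mutated seeds. ∎

## 3. Two positive results

**Proposition 2.** *If $\Sigma\setminus I$ is of finite type, then $I$ is localising.*

*Proof.* Let $R$ be the ring generated by the frozen variables of $\Sigma$ and the $x_i^{\pm1}$ with $i\in I$. Let $\mathbb P$ refer to the finite type seed $\Sigma^I$.

Take $h\in\mathcal A(\Sigma)$. By (R1), $h\in R[\mathbf x^{\pm1}]$ for every cluster $\mathbf x$ of $\Sigma^I$. By (R3) and (R4),
$$h=\sum_M c_MM,\qquad c_M\in\mathbb{C}[\mathbb P],$$
where the sum is finite and $M$ runs over distinct cluster monomials of $\Sigma^I$.

Fix $M$ and a cluster $\mathbf x$ in which $M$ is a monomial. By (R5), no other summand contributes to the coefficient of $M$ in the expansion of $h$ in $\mathbf x$. That coefficient is therefore $c_M$, and so $c_M\in R$. ∎

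This way of reading off coefficients comes from Cerulli Irelli's work on atomic bases [C].

**Proposition 3.** *If $\Sigma$ is mutation-cyclic of rank 3, with arbitrary frozen variables, then every $I$ is localising.*

*Proof.* There is nothing to prove if $I$ contains no mutable index. Proposition 2 applies if it contains at least two. So it suffices to treat $I=\{3\}$.

*Step 1: a positive grading.* The exchange matrix $B$ is skew-symmetrizable of odd size, so $Bd=0$ for some integer vector $d\ne0$. Every row has one positive and one negative entry. Hence all $d_i$ have the same sign, and we may take them positive.

Give $x_i$ degree $d_i$ and give frozen variables degree 0. The exchange binomials are then homogeneous. The mutation formula shows that the degree vector of an adjacent seed lies in the kernel of its exchange matrix. That matrix is again an oriented triangle and two of the degrees are unchanged, so the third is also positive. By induction, every mutable cluster variable is homogeneous of positive degree.

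*Step 2: supports.* Fix a cluster variable $z$ in a seed $t_0$. Let $t_0,t_1,\dots,t_m$ be a path without backtracking in the 3-regular tree of seeds. We claim:

> If the last edge has label $k$, then no term of the expansion of $z$ at $t_m$ has negative exponents at both indices different from $k$.

For $m=0$ this holds for every $k$. Assume it holds at $t_m$ for the label $k$, and mutate at $i\neq k$. Let $j$ be the third index and write $x_ix_i'=P$. The two expansions of $z$ are
$$z=\sum_{n\in\mathbb Z}x_i^nH_n=\sum_{n\in\mathbb Z}(x_i')^{-n}P^nH_n,$$
where $H_n$ and $P^nH_n$ are Laurent polynomials in $x_j,x_k$.

Suppose a term on the right has negative exponents at both $j$ and $k$. Since $\deg z>0$, its exponent at $x_i'$ is positive, so $n<0$. By the induction hypothesis, $H_n$ then contains no negative power of $x_j$. Since $x_j\nmid P$, neither does $P^nH_n$. This contradiction proves the claim.

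*Step 3: conclusion.* The seeds obtained from $\Sigma$ by mutating at 1 and 2 form a line in the tree. Let $t$ be its vertex nearest to $t_0$, and now write $x_1,x_2,x_3$ for the cluster at $t$. By Step 2, no term of $z$ has negative exponents at both 1 and 2.

Let $R$ be generated by $x_3^{\pm1}$ and the frozen variables. Then
$$z=K+\sum_{n>0}x_1^{-n}G_n+\sum_{n>0}x_2^{-n}G_n',$$
with $K\in R[x_1,x_2]$, $G_n\in R[x_2]$ and $G'_n\in R[x_1]$.

Write $x_1x_1'=P_1$. The coefficient of $(x_1')^n$ in the expansion at $\mu_1t$ is $G_n/P_1^n$, so it lies in $R[x_2^{\pm1}]$ by (R1). Since $x_2\nmid P_1$, it lies in $R[x_2]$. Thus $x_1^{-n}G_n\in R[x_1',x_2]$. Symmetrically, $x_2^{-n}G'_n\in R[x_1,x_2']$. Hence
$$z\in R[x_1,x_2,x_1',x_2']\subseteq\mathcal A(\Sigma^{\{3\}})[x_3^{-1}].\qquad∎$$

Expansions along rank 2 subpatterns are also the main tool of Lee and Schiffler [LS].

## 4. An obstruction in rank 2

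Consider a seed with cluster $(x_1,x_2)$, one frozen variable $f$, and matrix
$$\begin{pmatrix}0&b&-\gamma_2\\-c&0&\gamma_1\end{pmatrix},\qquad b,c,\gamma_1,\gamma_2>0.$$
List its cluster variables as $z_n$ for $n\in\mathbb Z$, with $z_1=x_1$ and $z_2=x_2$. Put $\kappa_n=b$ for even $n$ and $\kappa_n=c$ for odd $n$. As long as the $\gamma_n$ remain positive, matrix mutation gives
$$z_{n-1}z_{n+1}=z_n^{\kappa_n}+f^{\gamma_n},\qquad \gamma_{n-1}+\gamma_{n+1}=\kappa_{n+1}\gamma_n.\tag{1}$$
With $\tau_n=\gamma_n/\sqrt{\kappa_n}$ and $\omega=\sqrt{bc}$, the second equation becomes
$$\tau_{n-1}+\tau_{n+1}=\omega\tau_n.\tag{2}$$

**Lemma 4.** *Let $b,c,r,s$ be positive integers with*
$$\frac{r^2}{c}+\frac{s^2}{b}\le rs.\tag{3}$$
*Let $\Gamma=\Gamma(b,c,r,s)$ be the above seed with $\gamma_2=s$ and $\gamma_1=cs-r$. For every $h\in\mathcal A(\Gamma)$ and $k\ge1$, the monomial $(x_1^rx_2^{-s})^k$ does not occur in $h|_{f=0}$.*

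*Proof.* Inequality (3) gives $cs>r$ and, by the AM–GM inequality, $\omega\ge2$.

Define all $\gamma_n$ by the recursion in (1), so that $\gamma_3=r$. By (2), the number
$$\tau_n^2-\tau_{n-1}\tau_{n+1}=\tau_n^2+\tau_{n+1}^2-\omega\tau_n\tau_{n+1}$$
is independent of $n$. At $n=2$ it is nonpositive by (3). Thus $\tau_{n-1}\tau_{n+1}\ge\tau_n^2$, and induction in both directions shows that all $\gamma_n$ are positive. So (1) holds for all $n$.

Consequently $z_n|_{f=0}$ is a Laurent monomial in $x_1,x_2$. Its exponent vector $e_n$ satisfies $e_{n-1}+e_{n+1}=\kappa_ne_n$. Choose $\rho>0$ with $\rho+\rho^{-1}=\omega$, and define
$$\ell_\pm(m_1,m_2)=\frac{\rho^{\pm1}m_1}{\sqrt c}+\frac{\rho^{\pm2}m_2}{\sqrt b}.$$
The recursion gives $\ell_\pm(e_n)=\rho^{\pm n}/\sqrt{\kappa_n}>0$.

Every nonzero exponent $m$ occurring in $h|_{f=0}$ is a nonempty sum of vectors $e_n$. Hence
$$0<\ell_+(m)\ell_-(m)=\frac{m_1^2}{c}+\frac{m_2^2}{b}+m_1m_2.$$
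By (3), this fails for $m=k(r,-s)$. ∎

We also need the following standard fact; see [BBH] for quivers.

**Lemma 5.** *All three weights of a mutation-cyclic matrix of rank 3 are at least 4.*

*Proof.* Mutate alternately at two vertices, treating the third as $f$. Every resulting matrix is an oriented triangle, so all $\gamma_n$ are positive. If $\omega<2$, then (2) makes $(\tau_n)$ a positive, strictly concave sequence on $\mathbb Z$. No such sequence exists. ∎

## 5. Bad matrices of rank 3

We define two families of extended matrices, with columns $1,2,3,f$. Their exchange matrices are called **bad**.

**Type I.** Let $p,q,r,s\ge1$. Suppose either that $a,a'\ge1$, or that $a=a'=0$ and $pr,qs\ge2$. Put $b=a+ps$ and $c=a'+qr$, and let
$$M_0=\begin{pmatrix}0&b&-p&-s\\-c&0&q&cs-r\\r&-s&0&0\end{pmatrix}.$$

Inequality (3) is equivalent to $\frac r{cs}+\frac s{br}\le1$, and it holds in every case:

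- If $pr,qs\ge2$, the sum is at most $\frac1{qs}+\frac1{pr}\le1$.
- If $pr=1$, then $a,a'\geq1$ and the sum is at most $\frac1{2s}+\frac s{s+1}\le1$.
- The case $qs=1$ is symmetric.

Deleting 3 leaves the seed $\Gamma=\Gamma(b,c,r,s)$.

**Type II.** Let $p,k\ge1$ with $b=pk-1\ge2$, and let
$$N_0=\begin{pmatrix}0&b&-p&-1\\-b&0&p&b-1\\k&-k&0&0\end{pmatrix}.$$
Deleting 3 leaves the seed $\Gamma=\Gamma(b,b,1,1)$, which satisfies (3).

**Lemma 6.** *Each of these seeds has a cluster variable $z$ with $\sigma_3(z)\notin\mathcal A(\Gamma)$.*

*Proof.* *Type I.* Mutate at $3,1,3,2,3$. The first three mutations give
$$M_1=\begin{pmatrix}0&a&p&-s\\-a'&0&-q&cs-r\\-r&s&0&0\end{pmatrix},\qquad
M_2=\begin{pmatrix}0&-a&-p&s\\a'&0&-q&qrs-r\\r&s&0&-rs\end{pmatrix},$$
$$M_3=\begin{pmatrix}0&-a&p&s-prs\\a'&0&q&-r\\-r&-s&0&rs\end{pmatrix}.$$
After the fourth, the third row is $(-r,s,0,0)$. So the new variables $u,y_1,v,y_2,z$ satisfy
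$$x_3u=x_1^r+x_2^s,\qquad x_1y_1=x_2^au^p+f^s,\qquad uv=y_1^rx_2^s+f^{rs},$$
$$x_2y_2=y_1^{a'}v^q+f^r,\qquad vz=y_1^r+y_2^s.$$

Set $x_3=1$ and $f=0$. Then $u=x_1^r+x_2^s$, while $y_1$ and $v$ are Laurent monomials times $u^p$ and $u^{pr-1}$ respectively. We obtain
$$z=\frac{y_1^r}{v}+\frac{y_2^s}{v}=1+\frac{x_1^r}{x_2^s}+\frac{y_1^{a's}v^{qs-1}}{x_2^s}.$$
The last summand is a Laurent polynomial with nonnegative coefficients. So $x_1^rx_2^{-s}$ occurs, and Lemma 4 applies.

*Type II.* Mutate at $3,1,2,3,1,3$. The first four mutations give
$$N_1=\begin{pmatrix}0&-1&p&-1\\1&0&-p&b-1\\-k&k&0&0\end{pmatrix},\qquad
N_2=\begin{pmatrix}0&1&-p&1\\-1&0&0&b-1\\k&0&0&-k\end{pmatrix},$$
$$N_3=\begin{pmatrix}0&-1&-p&b\\1&0&0&1-b\\k&0&0&-k\end{pmatrix},\qquad
N_4=\begin{pmatrix}0&-1&p&-1\\1&0&0&1-b\\-k&0&0&k\end{pmatrix}.$$
After the fifth, the third row is $(k,-k,0,0)$. So the new variables $u,y_1,y_2,v,w,z$ satisfy
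$$x_3u=x_1^k+x_2^k,\qquad x_1y_1=u^p+x_2f,\qquad x_2y_2=y_1+f^{b-1},$$
$$uv=y_1^k+f^k,\qquad y_1w=v^p+y_2f,\qquad vz=y_2^k+w^k.$$

Set $x_3=1$ and $f=0$. Then $u=x_1^k+x_2^k$ and $v=y_1^k/u=u^b/x_1^k$. Hence
$$z=\frac{u}{x_2^k}+\frac{v^{b-1}}{u}=1+\frac{x_1^k}{x_2^k}+\frac{u^{b(b-1)-1}}{x_1^{k(b-1)}}.$$
So $(x_1x_2^{-1})^k$ occurs, and Lemma 4 applies. ∎

**Lemma 7.** *Every connected mutation-acyclic matrix of rank 3 and infinite type is, up to relabelling, mutation equivalent to a bad matrix.*

*Proof.* Choose an acyclic representative. If it is a triangle, label it so that $1\to3\to2$ and $1\to2$. It is then the exchange matrix of some $M_1$ with $a,a'\ge1$.

Otherwise it is a path, and mutations at its leaves reorient it arbitrarily. If both weights are at least 2, we obtain the exchange matrix of some $M_1$ with $a=a'=0$. If one weight is 1, the other is at least 3, because $A_3$, $B_3$ and $C_3$ are of finite type. We then obtain the exchange matrix of some $N_2$. ∎

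In higher rank the target has more cluster variables, and these might generate the offending element. A second frozen variable prevents this.

**Proposition 8.** *Suppose the principal submatrix of $B$ on $\{1,2,3\}$ is bad. Then there is a seed $\Sigma$ with exchange matrix $B$ and two frozen variables for which $\sigma_3$ is not a quotient map.*

*Proof.* Let the column of $f$ agree with that of $M_0$ or $N_0$ in rows $1,2,3$ and vanish elsewhere. Let the column of a second frozen variable $t$ be 0 in rows $1,2,3$ and 1 elsewhere.

Put $\Sigma'=\Sigma\setminus\{3\}$. Let $\pi$ be the substitution $t\mapsto0$ and $x_j\mapsto1$ for mutable $j\ge4$. It is defined on $\mathcal A(\Sigma')$ by (R1). We claim that
$$\pi(\mathcal A(\Sigma'))\subseteq\mathcal A(\Gamma).\tag{4}$$

Write a mutable cluster variable $h$ of $\Sigma'$ as in (R6). Since $F(0)=1$ and the column of $t$ is nonnegative, $D$ does not involve $t$. So $D=f^m$, where $m$ is the least exponent of $f$ among the monomials of $F$ evaluated at $\hat y$.

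Put $J=\{1,2\}$ and $F_J=F|_{y_j=0\ (j\ge4)}$. Define $m_J$ from $F_J$ in the same way. The monomials of $F_J$ are among those of $F$, so $m_J\ge m$.

The map $\pi$ kills $\hat y_j$ for $j\ge4$. It sends $\hat y_1,\hat y_2$ to the corresponding elements $\hat y^\Gamma_1,\hat y^\Gamma_2$ of $\Gamma$. Therefore
$$\pi(h)=f^{\,m_J-m}\cdot\frac{x^{g|_J}F_J(\hat y_1^\Gamma,\hat y_2^\Gamma)}{f^{m_J}}.$$
By (R6) and (R7), the fraction is a cluster monomial of $\Gamma$. This proves (4).

Now apply the mutation sequence of Lemma 6 to $\Sigma$, obtaining a cluster variable $\tilde z$. The column of $t$ stays zero in rows $1,2,3$, so $\tilde z$ does not involve $t$. By Lemmas 1 and 6,
$$\pi(\sigma_3(\tilde z))=\sigma_3(z)\notin\mathcal A(\Gamma).$$
By (4), $\sigma_3(\tilde z)\notin\mathcal A(\Sigma')$. ∎

## 6. Proofs of Theorems A and B

**Lemma 9.** *Let $B$ be connected, of infinite type and of rank at least 3. Then either $B$ is mutation-cyclic of rank 3, or some matrix in its mutation class has a bad principal submatrix.*

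*Proof.* Assume the second alternative fails. Mutation inside a principal submatrix commutes with restriction to it. So by Lemma 7, every connected principal submatrix of rank 3 and infinite type, anywhere in the class, is mutation-cyclic.

By (R2), we may assume that the edge $12$ has weight at least 4. Choose a vertex 3 adjacent to 1 or 2. The submatrix on $\{1,2,3\}$ is then mutation-cyclic. It is an oriented triangle, and all its weights are at least 4 by Lemma 5.

Suppose the rank exceeds 3. Then some vertex 4 is adjacent to this triangle. Relabel so that 4 is adjacent to 1 and $3\to1\to2$. Both $\{1,2,4\}$ and $\{1,3,4\}$ are connected and of infinite type, so both are oriented triangles. The first forces $4\to1$ and the second forces $1\to4$, a contradiction. ∎

**Proof of Theorem A.** Lemma 1(b) gives (3)⇒(2), and (2)⇒(1) is trivial. If (4) fails, apply Lemma 9 to an offending component. Proposition 8 then shows that (1) fails.

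It remains to prove (4)⇒(3). Every mutable cluster variable comes from a single component, so we may assume that $B$ is connected. We may also assume that $I$ contains a mutable index. If $B$ is of finite type or has rank 2, then $\Sigma\setminus I$ is of finite type and Proposition 2 applies. The remaining case is Proposition 3. ∎

**Remark.** The paper [HLY] allows totally sign-skew-symmetric matrices. For mutation-acyclic classes, the equivalence (2)⇔(4) holds in that generality. Matrices of finite type or rank 2 are automatically skew-symmetrizable, which gives (4)⇒(2). Conversely, (R1), (R2) and Lemmas 1, 4–7 and 9 do not need skew-symmetrizability. Given a bad submatrix, attach $f$ as above and specialise every mutable variable except $x_1,x_2$. Lemmas 1 and 6 show that this is not a quotient map.

**Proof of Theorem B.** The first assertion follows from Proposition 2 and Lemma 1(b).

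For the converse, suppose $B$ has a component of infinite type that is not of rank 2 with prime weight. We first show that its mutation class contains an edge of composite weight.

- In rank 2 this is immediate.
- In a mutation-cyclic matrix of rank 3, all weights are at least 4. Skew-symmetrizability gives $|b_{12}b_{23}b_{31}|=|b_{21}b_{32}b_{13}|$, so the product of the three weights is a square. They cannot all be prime.
- In a bad matrix, the edge $12$ has composite weight. Indeed, either $|b_{12}|,|b_{21}|\ge2$, or the weight is $(pr)(qs)$ with $pr,qs\ge2$.

By Lemma 9 these cases suffice.

By Lemma 1(c), being a universal target is invariant under mutation. So we may assume that $b_{12}=b>0$ and $b_{21}=-c$ with $bc$ composite. We can write $b=ps$ and $c=qr$ with $pr,qs\ge2$. If $b,c\ge2$, take $r=s=1$. If one of them is 1, factor the other nontrivially.

Add a new mutable vertex $0$ whose only nonzero entries are
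$$b_{10}=-p,\qquad b_{01}=r,\qquad b_{20}=q,\qquad b_{02}=-s.$$
A symmetrizer $(\delta_i)$ of $B$ satisfies $\delta_1ps=\delta_2qr$, so it extends by $\delta_0=\delta_1p/r=\delta_2q/s$. The submatrix on $\{1,2,0\}$ is bad of type I with $a=a'=0$, with $0$ in the role of $3$. Proposition 8 now shows that $B$ is not a universal target. ∎

## 7. Proof of Theorem C

If $Q$ is mutation-acyclic, the assertion follows from Lemma 1(d) and (R3), because $Q$ has no frozen variables.

Let $Q$ be mutation-cyclic. We use a degree argument of the kind used in [BFZ, LLM] to prove $\mathcal A\ne\mathcal U$. The new point is that an offending element is the specialisation of a cluster variable.

By Lemma 1(c), we may assume that $Q$ has the fewest arrows in its class. Label it $1\to2\to3\to1$, and let $d_i$ be the number of arrows opposite $i$. Rotate the labels so that $d_1\ge d_2$.

Put $\deg x_i=d_i$. The exchange binomial at $i$ is $x_j^{d_k}+x_k^{d_j}$, which is homogeneous. The new variable has degree $d_jd_k-d_i$, and this is also the new number of arrows opposite $i$. So in every seed the degrees are the opposite arrow numbers. They are at least 2 by Lemma 5.

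**Claim.** *Every Laurent monomial that has a negative exponent of $x_2$ and occurs in an element of $\mathcal A(Q)$ has degree at least $d_1d_3-d_2$.*

Follow a mutation sequence from $Q$ without immediate repetitions. Suppose a step changes the degrees $(\alpha,\beta,\gamma)$ to $(\alpha',\beta,\gamma)$ with $\alpha'\ge\alpha$. This holds at the first step by minimality. Then
$$\alpha'\ge\beta\gamma/2\ge\max(\beta,\gamma).$$
If the next step replaces $\beta$, say, then
$$\beta'=\alpha'\gamma-\beta\ge\alpha'\ge\beta.$$
By induction, no step lowers a degree, and the successive new degrees are nondecreasing.

The first mutation at 2 therefore creates a variable of degree at least $d_1d_3-d_2$, and so do all later mutations. Variables created earlier contain no negative power of $x_2$, by (R1) with $x_2$ frozen. A product of cluster variables containing a negative power of $x_2$ has a factor containing one, and its other factors have positive degree. This proves the claim.

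Now add a vertex $0$, with one arrow $2\to0$ and $d_3-1$ arrows $0\to1$. Mutate at $0,1,2$. After the first mutation, exactly one arrow $1\to2$ remains. After the second, the arrows at 2 are $0\to2$, $2\to1$, and $d_1-d_2$ arrows $2\to3$. The new variables are
$$u=\frac{x_2+x_1^{d_3-1}}{x_0},\qquad y=\frac{x_2u^{d_3-1}+x_3^{d_2}}{x_1},\qquad z=\frac{u+y\,x_3^{d_1-d_2}}{x_2}.$$
Thus $\sigma_0(z)$ contains the monomial $x_3^{d_1}/(x_1x_2)$, of degree $d_1d_3-d_1-d_2$. By the claim, $\sigma_0(z)\notin\mathcal A(Q)$. ∎

Both versions of the example in §1 have the least possible rank. Without frozen variables, every proper subseed of a seed of rank at most 3 is acyclic, so Lemma 1(d) and (R3) apply. With frozen variables, Theorem A covers rank at most 2.
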